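\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{indentfirst}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Definition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\oX}{\overline{X}}
\begin{document}

\title{Khasminskii's non-explosion test for stochastic reaction-diffusion
systems driven by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
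\maketitle

\begin{abstract}
\noindent
We study the system of stochastic reaction-diffusion equations
\[
\partial_tu(t,x)=\tfrac12\Delta u(t,x)+f(u(t,x))+\sigma(u(t,x))\dot W(t,x),
\qquad u(t,x)\in\R^m,
\]
on the torus, where the noise is space-time white or has a spatial covariance of
Riesz type. We ask whether the coercivity condition
$\langle z,f(z)\rangle\le C(1+|z|^2)$ prevents explosion, as it does for
stochastic ordinary differential equations. For additive space-time white noise
we prove that it does for every polynomial drift of degree at most five, and we
give a drift of degree six with $\langle z,f(z)\rangle=0$ for which the solution
explodes with positive probability from every initial value. More generally, we
obtain an Osgood-type test that involves the local Lipschitz constant of $f$,
and we show that it is sharp. We also find the critical exponent for strongly
dissipative drifts. The main tool is a pointwise energy inequality which takes
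the place of It\^o's formula.
\end{abstract}

\section{Introduction}

Let $\T^d=\R^d/\mathbb Z^d$. The object of this paper is the system
\begin{equation}\label{spde}
\begin{cases}
\partial_tu(t,x)=\frac12\Delta u(t,x)+f(u(t,x))+\sigma(u(t,x))\dot W(t,x),
& t>0,\ x\in\T^d,\\
u(0,x)=u_0(x),& x\in\T^d,
\end{cases}
\end{equation}
where $u$ takes values in $\R^m$, the coefficients are locally Lipschitz and
$u_0$ is continuous. The main case is $d=1$ with $\dot W$ a space-time white
noise. We also allow, in every dimension, noises that are white in time and have
a spatial covariance comparable to $|x|^{-\beta}$. White noise corresponds to
$\beta=d=1$.

Our aim is to decide when the coercivity condition
\begin{equation}\label{kh}
\langle z,f(z)\rangle+|\sigma(z)|^2\le C(1+|z|^2),\qquad z\in\R^m,
\end{equation}
rules out explosion of \eqref{spde} in finite time.

For stochastic ordinary differential equations, \eqref{kh} is the standard form
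of Khasminskii's test \cite{Kh}, and it is always sufficient. For \eqref{spde}
without noise it is sufficient by the maximum principle. With trace-class noise,
coercivity conditions are the basis of the variational theory \cite{LR} and of
the global results of Agresti and Veraar \cite{AV} for reaction-diffusion
systems. The stochastic results rest on It\^o's formula for a norm of the
solution. For the noises considered here the correction term in that formula is
infinite; see the discussion in \cite[Section 1]{S1}.

For a single equation, non-explosion has been proved by other means. In
\cite{DKZ}, Dalang, Khoshnevisan and Zhang treated drifts of order
$|z|\log|z|$. In \cite{S2}, Salins treated drifts that satisfy an Osgood
condition, and in \cite{S1} he showed that a dissipative drift can balance a
superlinear noise coefficient. In the other direction, explosion is known to be
caused by a drift that points outwards and makes the ordinary differential
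equation explode \cite{BG,FN}, or by a superlinear noise coefficient
\cite{Mu2}; see \cite{SZ} for the interplay of the two.

Less is known for systems with rough noise. The method of
\cite[Chapter 7]{DZ} subtracts the stochastic convolution from the solution. It
therefore needs a one-sided bound on every translate $f(\cdot+z)$ of the drift,
which follows from monotonicity but not from \eqref{kh}. In \cite{Ce}, Cerrai
assumed that the $i$-th reaction term is a dissipative function of $u_i$ plus a
coupling of linear growth. In \cite{MS}, Milesis and Salins treated nonnegative
solutions under a triangular control of mass. In \cite{AGV}, Agresti, Germ and
Veraar developed a local theory in critical spaces for non-trace-class noise,
and stressed that many global questions for weakly dissipative systems remain
open. These results do not cover a general coercive drift, for instance a
general energy-conserving cubic one. To our knowledge, it has not been decided
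whether \eqref{kh} suffices for \eqref{spde}, even for additive noise.

We show that it does not, and we find the condition that has to be added. Let
$L(r)$ be the Lipschitz constant of $f$ and $S(r)$ the maximum of $|\sigma|$ on
the ball of radius $r$. The It\^o correction $S(r)^2$ of the finite-dimensional
test must be replaced by
\[
S(r)^2L(r)^{\beta/2}.
\]
With this change the Osgood form of the test holds, and it is sharp when
$S(r)$ is of order $r^\gamma$ with $0\le\gamma<1$. For additive space-time white
noise, every coercive polynomial drift of degree at most five gives a global
solution, while the energy-conserving system
\begin{equation}\label{sextic}
\begin{cases}
\partial_tX=\frac12\partial_{xx}X+(X^2+Y^2)^2Y^2+\dot W^1,\\
\partial_tY=\frac12\partial_{xx}Y-(X^2+Y^2)^2XY+\dot W^2
\end{cases}
\end{equation}
explodes with positive probability. If
$\langle z,f(z)\rangle\le C-c|z|^{q+1}$, the critical degree is $2q+3$.

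The exponent has a simple heuristic explanation. Take the drift
$|u|^{\nu-2}(Y^2,-XY)$ and suppose that $X$ is large. Then $Y$ relaxes at the
rate $X^{\nu-1}$, so under white noise its variance is of order
$X^{-(\nu-1)/2}$. Hence $X$ feels a drift of order $X^{(\nu-3)/2}$, which is
superlinear exactly when $\nu>5$. The creation of a drift by noise acting on
fast modes is familiar from amplitude equations \cite{BHP}, and explosion caused
by additive noise is known for certain planar flows \cite{Sch}. In our examples,
however, both the stochastic ordinary differential equation and the
deterministic partial differential equation are globally well posed.

For global existence we apply It\^o's formula to $|P_{t-s}u(s)(x)|^2$, where
$P_t$ is the heat semigroup, as in the mild It\^o formula of \cite{DJR}.
Averaging spoils \eqref{kh} by a covariance term, which is quadratic in the
increments of $u$, like the commutator in \cite{CET}. This leads to a renewal
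inequality for $|u|^2$ that can be solved exactly, and the resulting stochastic
integral obeys bounds that do not depend on $L(r)$. We then use stopping times
at successive levels, following Mueller \cite{Mu1} and Salins \cite{S2}. For
explosion we combine the same inequality with a pathwise lower bound on the
local averages of $Y^2$, and with the test function method of Kaplan \cite{Ka}
in the regime of Fujita \cite{Fu}.

Section 2 contains the hypotheses and the results. Section 3 collects heat
kernel estimates and a Gronwall-type inequality. The energy inequality is proved
in Section 4. We deduce global existence in Section 5 and construct the
exploding systems in Section 6.

Constants. The letters $c$ and $C$ stand for positive constants that need not be
the same at each occurrence. Numbered constants keep their values, and a
subscript such as $C_k$ records a dependence on a parameter.

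\section{Statement of main results}

We work on a filtered probability space $(\Omega,\F,\{\F_t\},\PP)$ that
satisfies the usual conditions. We write $|\cdot|$ for the Euclidean norm of
vectors and matrices, and also for the distance to $0$ in $\T^d$. The norm of
$C(\T^d;\R^m)$ is $\|\cdot\|_\infty$. The heat kernel and its semigroup are
\[
p_t(x)=(2\pi t)^{-d/2}\sum_{l\in\mathbb Z^d}e^{-|x+l|^2/(2t)},\qquad
P_t\phi=p_t*\phi .
\]
The following two hypotheses are in force throughout.

\medskip
\noindent(H1). $W=(W^1,\dots,W^m)$ consists of independent centered Gaussian
$\{\F_t\}$-noises with covariance $\delta_0(t-s)\Lambda(x-y)$. Either
$d=\beta=1$ and $\Lambda=\delta_0$, or $0<\beta<\min\{2,d\}$ and $\Lambda$ is an
even, nonnegative definite function with
$c|x|^{-\beta}\le\Lambda(x)\le C|x|^{-\beta}$.

\noindent(H2). The maps $f:\R^m\to\R^m$ and $\sigma:\R^m\to\R^{m\times m}$ are
locally Lipschitz, and $u_0\in C(\T^d;\R^m)$ is deterministic.

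\begin{Definition}
A maximal solution of \eqref{spde} is an adapted continuous random field $u$ on
$[0,\zeta)\times\T^d$, where $\zeta$ is a stopping time, such that
\[
u(t,x)=P_tu_0(x)+\int_0^tP_{t-s}f(u(s))(x)\,ds
+\int_0^t\!\int_{\T^d}p_{t-s}(x-y)\sigma(u(s,y))W(ds,dy)
\]
up to the exit time of $\|u(t)\|_\infty$ from each bounded interval, and these
exit times increase to $\zeta$. The solution is global if $\zeta=\infty$ a.s.
\end{Definition}

For globally Lipschitz coefficients there is a unique continuous solution; see
\cite{Wa,Da,Ce}. By truncation, (H1) and (H2) give a pathwise unique maximal
solution, which is a Markov process. So only explosion is at issue.

For $r\ge1$, put
\[
H(r)=\sup_{|z|\le r}\langle z,f(z)\rangle,\qquad S(r)=\sup_{|z|\le r}|\sigma(z)| .
\]
From now on, $L(r)$ denotes the least nonnegative number such that
\[
\langle z-z',f(z)-f(z')\rangle\ge-L(r)|z-z'|^2,\qquad |z|,|z'|\le r .
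\]
It is at most the Lipschitz constant $\operatorname{Lip}_r(f)$ of $f$ on the
ball of radius $r$. The functions $H$, $S$, $L$ are nonnegative and
nondecreasing. We use the following two growth conditions.

\medskip
\noindent(H3). For some $\kappa\in(0,\frac{2-\beta}4)$, the function
\[
\Phi(r)=1+\frac{H(r)+S(r)^2L(r)^{\beta/2}}{r^2}
+\Big(\frac{S(r)}r\Big)^{1/\kappa}
\quad\text{satisfies}\quad\int_1^\infty\frac{dr}{r\Phi(r)}=\infty .
\]
\noindent(H4). There are $1<q\le\nu$ and $\gamma\ge0$ such that
$\langle z,f(z)\rangle\le C-c|z|^{q+1}$, $L(r)\le Cr^{\nu-1}$,
$S(r)\le Cr^\gamma$, and
\[
2\gamma+\frac{\beta(\nu-1)}2<q+1 .
\]

\begin{Remark}
If $\sigma$ has at most linear growth, the last term of $\Phi$ can be dropped.
In particular, under \eqref{kh} and the bounds $S(r)\le Cr^\gamma$,
$L(r)\le Cr^{\nu-1}$ with $\gamma\le1$, condition (H3) holds as soon as
$\nu\le1+4(1-\gamma)/\beta$. For $\nu=q$, the inequality in (H4) reads
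$\gamma<1+(2-\beta)(q-1)/4$. This is the condition found in \cite{S1} for a
single equation, with $\beta/2$ in place of the parameter $\eta$ of that paper.
\end{Remark}

Our first two theorems give global existence.

\begin{Theorem}\label{main1}
Under (H3), the solution of \eqref{spde} is global.
\end{Theorem}

\begin{Theorem}\label{main2}
Under (H4), the solution of \eqref{spde} is global, and
$\sup_{t\le T}\|u(t)\|_\infty$ has finite moments of all orders for every $T>0$.
\end{Theorem}

Call the system \emph{explosive} if for every $\eta\in(0,1)$ there is a constant
initial value for which $\PP(\zeta\le\eta)\ge1-\eta$.

\begin{Theorem}\label{main3}
Let $m=2$ and $0\le\gamma<1$.
\begin{enumerate}
\item[(a)] Let $\Psi:[1,\infty)\to[1,\infty)$ be nondecreasing, with
$\int_1^\infty\frac{dr}{r\Psi(r)}<\infty$. There is a drift $f$ with
\[
\langle z,f(z)\rangle=0,\qquad
\operatorname{Lip}_r(f)\le C\big(r^{2-2\gamma}\Psi(r)\big)^{2/\beta},
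\]
such that the system with $\sigma(z)=\operatorname{diag}(1,(1+|z|^2)^{\gamma/2})$
is explosive.
\item[(b)] Let $q>1$ and $2\gamma+\beta(\nu-1)/2>q+1$. There is a drift $f$ with
\[
\langle z,f(z)\rangle=-|z|^{q+1},\qquad \operatorname{Lip}_r(f)\le Cr^{\nu-1},
\]
such that the system with $\sigma(z)=\operatorname{diag}(0,(1+|z|^2)^{\gamma/2})$
is explosive.
\end{enumerate}
\end{Theorem}

Thus, for $\gamma\in[0,1)$ and any nondecreasing $\Psi\ge1$, all systems with
\[
H(r)\le Cr^2\Psi(r),\qquad S(r)\le Cr^\gamma,\qquad
L(r)\le C\big(r^{2-2\gamma}\Psi(r)\big)^{2/\beta}
\]
have global solutions if and only if $\int_1^\infty dr/(r\Psi(r))=\infty$. For
white noise the examples can be taken to be polynomial.

\begin{Corollary}\label{cor}
Let $d=1$ and let $W$ be space-time white noise.
\begin{enumerate}
\item[(a)] If $\sigma$ is bounded, $f$ is a polynomial of degree at most five,
and \eqref{kh} holds, then the solution is global.
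\item[(b)] For the system \eqref{sextic}, $\PP(\zeta\le T)>0$ for every $T>0$
and every $u_0\in C(\T;\R^2)$.
\item[(c)] Let $f(X,Y)=(Y^2,-XY)$ and
$\sigma(z)=\operatorname{diag}(1,(1+|z|^2)^{\gamma/2})$. The solution is global
if $0\le\gamma\le3/4$, and the system is explosive if $3/4<\gamma<1$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
We do not prove sharpness for $\gamma\ge1$, and we do not treat equality in
(H4). The proofs use that all components have the same diffusivity. For $m=1$
the results of \cite{DKZ,S1,S2} need no bound on $L$, so the new condition is a
feature of systems.
\end{Remark}

\section{Preliminaries}

\subsection{Heat kernel estimates}

For a real function $\phi$ on $\T^d$, put
$\|\phi\|_\Lambda^2=\iint\phi(x)\phi(y)\Lambda(x-y)\,dx\,dy$. This is the square
of a seminorm. Since $\Lambda\ge0$, the inequality $|\phi|\le\psi$ implies
$\|\phi\|_\Lambda\le\|\psi\|_\Lambda$. Hence, if $\psi$ is $\R^m$-valued and $G$
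is matrix-valued with $|G|\le S$, both predictable, then the quadratic variation
of $\iint\langle\psi,G\,W(ds,dy)\rangle$ is at most
$S^2\int\||\psi(s)|\|_\Lambda^2\,ds$.

The explicit formula for $p_t$ and (H1) give
\begin{gather}
|\nabla^jp_t|\le Ct^{-j/2}p_{2t}\quad(j=0,1,2),\qquad
p_s\le2^{d/2}p_t\quad(t/2\le s\le t),\label{hk}\\
\|p_t\|_\Lambda^2=\int_{\T^d}p_{2t}(x)\Lambda(x)\,dx\le Ct^{-\beta/2}
\quad(0<t\le2).\label{hk2}
\end{gather}
The point of the next lemma is that its constant does not depend on $\mu$.

\begin{Lemma}\label{kernel}
Let $\mu\ge0$ and $\phi\in C(\T^d;\R^m)$. Put
$A(\rho,x,y)=p_\rho(x-y)P_\rho\phi(x)$ and
\[
\Gamma^\phi(t,x,y)=e^{-\mu t}A(t,x,y)
+\mu\int_0^te^{-\mu\rho}P_{t-\rho}[A(\rho,\cdot,y)](x)\,d\rho .
\]
There is a constant $C$, depending only on $d$ and $m$, such that
\[
|\Gamma^\phi|+t^{1/2}|\nabla_x\Gamma^\phi|+t|\partial_t\Gamma^\phi|
\le C\|\phi\|_\infty\,p_{2t}(x-y).
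\]
\end{Lemma}

\begin{proof}
We may assume $\|\phi\|_\infty=1$. By \eqref{hk} and the product rule,
\[
|A|\le p_\rho(x-y),\qquad
\rho^{1/2}|\nabla_xA|+\rho|\nabla_x^2A|+\rho|\partial_\rho A|\le Cp_{2\rho}(x-y).
\]
We claim that for $0<\rho\le t$ and $j=0,1,2$,
\begin{equation}\label{mix}
\big|\nabla_x^jP_{t-\rho}[A(\rho,\cdot,y)](x)\big|\le Ct^{-j/2}p_{2t}(x-y).
\end{equation}
If $\rho\le t/2$, put the derivatives on $p_{t-\rho}$, which gives the bound
$Ct^{-j/2}p_{2t-\rho}(x-y)$. If $\rho>t/2$, put them on $A$, which gives
$Ct^{-j/2}p_{t+\rho}(x-y)$. In both cases \eqref{hk} yields \eqref{mix}.

Since $e^{-\mu t}+\mu\int_0^te^{-\mu\rho}d\rho=1$, the bounds on $\Gamma^\phi$
and $\nabla_x\Gamma^\phi$ follow. In the time derivative, the two terms
$\pm\mu e^{-\mu t}A(t,x,y)$ cancel, so
\[
\partial_t\Gamma^\phi=e^{-\mu t}\partial_tA(t,x,y)
+\frac\mu2\int_0^te^{-\mu\rho}\Delta_xP_{t-\rho}[A(\rho,\cdot,y)](x)\,d\rho .
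\]
Now use \eqref{mix} with $j=2$.
\end{proof}

\subsection{A Gronwall-type inequality}

For $\mu\ge0$ and a function $\phi$ on $[0,T]\times\T^d$, define
\[
\G_\mu\phi(t,x)=\int_0^te^{-\mu(t-s)}P_{t-s}\phi(s)(x)\,ds .
\]

\begin{Lemma}\label{renewal}
Let $U$ be bounded and measurable, and suppose that
$U\le\phi+\mu\G_\mu U$ almost everywhere. Then
$\mu\G_\mu U\le\mu\G_0\phi$ at every point where $\G_0|\phi|$ is finite.
\end{Lemma}

\begin{proof}
The semigroup property gives $\mu\G_0\G_\mu=\G_0-\G_\mu$. Applying the positive
operator $\mu\G_0$ to the hypothesis, we get
$\mu\G_0U\le\mu\G_0\phi+\mu\G_0U-\mu\G_\mu U$.
\end{proof}

\section{Moment estimates}

We begin with a maximal inequality for stochastic convolutions with a random
kernel. It applies in particular to the heat kernel itself.

\begin{Lemma}\label{maximal}
Let $\Gamma_s(t,x,y)\in\R^m$ be jointly measurable, predictable in
$(s,\omega)$ and $C^1$ in $(t,x)$, with
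\[
|\Gamma_s|+t^{1/2}|\nabla_x\Gamma_s|+t|\partial_t\Gamma_s|\le Mp_{2t}(x-y).
\]
Let $G$ be a predictable matrix-valued field with $|G|\le S$. Then
\[
J(t,x)=\int_0^t\!\int_{\T^d}\langle\Gamma_s(t-s,x,y),G(s,y)W(ds,dy)\rangle
\]
has a continuous version. Moreover, for $k\ge1$, $0<\kappa<\frac{2-\beta}4$ and
$T\le1$,
\[
\Big\|\sup_{t\le T}\|J(t)\|_\infty\Big\|_{L^k(\Omega)}\le C_{k,\kappa}MST^\kappa .
\]
\end{Lemma}

\begin{proof}
By homogeneity we take $M=S=1$. Let $t+h\le1$. By \eqref{hk2} and Minkowski's
inequality, $\||\Gamma_s(t,x,\cdot)|\|_\Lambda^2\le Ct^{-\beta/2}$ and
\begin{align*}
\big\||\Gamma_s(t,x,\cdot)-\Gamma_s(t,x',\cdot)|\big\|_\Lambda^2
&\le Ct^{-\beta/2}\min\{1,|x-x'|^2/t\},\\
\big\||\Gamma_s(t+h,x,\cdot)-\Gamma_s(t,x,\cdot)|\big\|_\Lambda^2
&\le Ct^{-\beta/2}\min\{1,h^2/t^2\}.
\end{align*}
The integrals in $t$ of the two right-hand sides are at most
$C|x-x'|^{2-\beta}$ and $Ch^{1-\beta/2}$. The Burkholder--Davis--Gundy
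inequality therefore gives, for all $k\ge2$ and $t,t'\le1$,
\[
\|J(t,x)-J(t',x')\|_{L^k(\Omega)}
\le C_k\big(|t-t'|+|x-x'|\big)^{(2-\beta)/4}.
\]
By Kolmogorov's continuity theorem, the $\kappa$-H\"older seminorm of $J$ on
$[0,1]\times\T^d$ is bounded in $L^k(\Omega)$ by $C_{k,\kappa}$ for all large
$k$, and hence for all $k$. Since $J(0,\cdot)=0$, the lemma follows.
\end{proof}

The following energy inequality is the main estimate of the paper.

\begin{Theorem}\label{energy}
Let $T\le1$. Let $v(0)$ be $\F_0$-measurable, let $F$ and $G$ be bounded
predictable fields, and let $v$ be a continuous field with
\[
v(t,x)=P_tv(0)(x)+\int_0^tP_{t-s}F(s)(x)\,ds
+\int_0^t\!\int_{\T^d}p_{t-s}(x-y)G(s,y)W(ds,dy).
\]
Suppose that there are nonnegative constants $R,S,H,L$ such that a.s., for all
$t\le T$ and $y,y'\in\T^d$, we have $|v|\le R$, $|G|\le S$,
$\langle v,F\rangle\le H$, and
\begin{equation}\label{onesided}
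\langle v(t,y)-v(t,y'),F(t,y)-F(t,y')\rangle\ge-L|v(t,y)-v(t,y')|^2 .
\end{equation}
Then there is a random variable $\Xi\ge0$ such that a.s., for all $t\le T$ and
$x\in\T^d$,
\begin{equation}\label{en}
|v(t,x)|^2\le P_t\big(|v(0)|^2\big)(x)+2Ht
+CS^2\big(L^{\beta/2}t+t^{1-\beta/2}\big)+\Xi ,
\end{equation}
and $\|\Xi\|_{L^k(\Omega)}\le C_{k,\kappa}RST^\kappa$ for all $k\ge1$ and
$0<\kappa<\frac{2-\beta}4$. The constants do not depend on $R,S,H,L,T$.
\end{Theorem}

\begin{proof}
Put $U=|v|^2$ and $\mu=2L$. Fix $(t,x)$ and let $M_s=P_{t-s}v(s)(x)$ for
$0\le s\le t$. By the stochastic Fubini theorem, $M$ is a continuous
semimartingale with $M_t=v(t,x)$ and
\[
dM_s=P_{t-s}F(s)(x)\,ds+\int_{\T^d}p_{t-s}(x-y)G(s,y)W(ds,dy).
\]
Integrate \eqref{onesided} at time $s$ against the probability density
$p_{t-s}(x-y)p_{t-s}(x-y')$. This gives
\[
P_{t-s}\langle v(s),F(s)\rangle(x)-\langle M_s,P_{t-s}F(s)(x)\rangle
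\ge-L\big(P_{t-s}U(s)(x)-|M_s|^2\big),
\]
and therefore
\[
2\langle M_s,P_{t-s}F(s)(x)\rangle+\mu|M_s|^2\le2H+\mu P_{t-s}U(s)(x).
\]
The trace of $d\langle M\rangle_s$ is at most $CS^2(t-s)^{-\beta/2}ds$, by
\eqref{hk2}. Apply It\^o's formula to $e^{-\mu(t-s)}|M_s|^2$ and use
$|M_0|^2\le P_tU(0)(x)$. We obtain, a.s.,
\begin{equation}\label{ren}
U(t,x)\le e^{-\mu t}P_tU(0)(x)+a(t)+\xi(t,x)+\mu\G_\mu U(t,x),
\end{equation}
where
\begin{align*}
a(t)&=\int_0^te^{-\mu\rho}\big(2H+CS^2\rho^{-\beta/2}\big)\,d\rho,\\
\xi(t,x)&=2\int_0^t\!\int_{\T^d}e^{-\mu(t-s)}p_{t-s}(x-y)
\langle P_{t-s}v(s)(x),G(s,y)W(ds,dy)\rangle .
\end{align*}
Take a jointly measurable version of $\xi$; its second moments are bounded. By
Fubini's theorem, a.s. \eqref{ren} holds for almost every $(t,x)$. Hence Lemma
\ref{renewal} bounds the last term of \eqref{ren}. For each $(t,x)$ we get, a.s.,
\[
U\le(1+\mu\G_0)\big[e^{-\mu t}P_tU(0)+a+\xi\big].
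\]

We compute the three contributions. The first one is $P_tU(0)$. Next,
$\int_0^te^{-\mu\rho}\rho^{-\beta/2}d\rho\le C\min\{t^{1-\beta/2},\mu^{\beta/2-1}\}$,
so
\[
a(t)+\mu\int_0^ta(s)\,ds\le2Ht+CS^2\big(t^{1-\beta/2}+\mu^{\beta/2}t\big).
\]
Finally, the stochastic Fubini theorem gives
\[
(1+\mu\G_0)\xi(t,x)=2\int_0^t\!\int_{\T^d}
\langle\Gamma^{v(s)}(t-s,x,y),G(s,y)W(ds,dy)\rangle ,
\]
with the kernel of Lemma \ref{kernel}. By that lemma, this integral satisfies
the assumptions of Lemma \ref{maximal} with $M=CR$, once $G$ and the kernel are
set to zero for $s>T$. Let $\Xi$ be the supremum of the absolute value of its
continuous version over $[0,T]\times\T^d$. Then \eqref{en} holds a.s. for each
$(t,x)$, and by continuity for all $(t,x)$ simultaneously.
\end{proof}

\begin{Remark}\label{stopped}
Let $u$ solve \eqref{spde}, let $R\ge\max\{1,\|u_0\|_\infty\}$, and let $\tau$
be the first time at which $\|u(t)\|_\infty\ge R$. Put $v=u$ up to time $\tau$
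and $v(t)=P_{t-\tau}u(\tau)$ afterwards. Then $|v|\le R$, and $v$ has the form
required in Theorem \ref{energy}, with $F=\one_{\{t\le\tau\}}f(u)$,
$G=\one_{\{t\le\tau\}}\sigma(u)$ and the constants $S(R),H(R),L(R)$. Since the
noise is white in time, the theorem also applies to $v$ started at any stopping
time, conditionally on the past.
\end{Remark}

\section{Global existence}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\tau_n$ be the first time at which $\|u(t)\|_\infty\ge2^n$, and consider
only those $n\ge0$ with $2^n\ge\|u_0\|_\infty$. Put $R=2^{n+1}$ and
$T_n=\epsilon/\Phi(R)$, where $\epsilon\in(0,1)$ will be chosen independently of
$n$. On $\{\tau_n<\infty\}$, apply Theorem \ref{energy} from time $\tau_n$, with
horizon $T_n$, as in Remark \ref{stopped}. The definition of $\Phi$ gives
\[
\big(H(R)+S(R)^2L(R)^{\beta/2}\big)T_n\le\epsilon R^2,\qquad
S(R)T_n^\kappa\le\epsilon^\kappa R .
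\]
Also $T_n^{1-\beta/2}\le T_n^{2\kappa}$. Thus, on the event
$\{\tau_{n+1}-\tau_n\le T_n\}$,
\[
R^2\le\frac{R^2}4+C(\epsilon+\epsilon^{2\kappa})R^2+\Xi,
\qquad\text{where}\quad\E[\Xi\mid\F_{\tau_n}]\le C\epsilon^\kappa R^2 .
\]
For small $\epsilon$, Markov's inequality shows that this event has conditional
probability at most $1/2$. Hence
\[
\E[e^{-\tau_{n+1}}]\le\frac{1+e^{-T_n}}2\,\E[e^{-\tau_n}]
\le\Big(1-\frac{T_n}4\Big)\E[e^{-\tau_n}].
\]
Since $H,S,L$ are nondecreasing, $\Phi(r)\ge c\,\Phi(2^n)$ for
$r\in[2^n,2^{n+1}]$. So (H3) implies $\sum_nT_n=\infty$, and
$\E[e^{-\zeta}]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $R$ be large, and let $\tau$ be the first time at which
$\|u(t)\|_\infty\ge R$. With the constant $c$ of (H4), put $a=c(R/20)^{q-1}$.
Treating $|z|\ge R/20$ and $|z|<R/20$ separately, we find
\[
\langle z,f(z)+az\rangle\le C+\frac{aR^2}{400}\le\frac{aR^2}{200},
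\qquad z\in\R^m .
\]
Put $t_j=j/a$. For $t\le1/a$ and $t_j+t\le\tau$, the field
$v(t)=e^{at}u(t_j+t)$ solves a heat equation with drift $e^{at}(f(u)+au)$ and
noise coefficient $e^{at}\sigma(u)$. Continue it by the heat flow after $\tau$,
and put $v=0$ if $\tau<t_j$. Theorem \ref{energy} applies with $T=1/a$ and with
$eR$, $eS(R)$, $e^2aR^2/200$, $L(R)$ in place of $R,S,H,L$. For these $t$ it
gives
\[
e^{2at}\|u(t_j+t)\|_\infty^2\le\|u(t_j)\|_\infty^2+\frac{e^2R^2}{100}
+CR^{2\gamma+\beta(\nu-1)/2-(q-1)}+\Xi_j ,
\]
where we have used $\nu\ge q$. By (H4), the third term on the right is
$o(R^2)$. Condition (H4) also implies $\gamma-1<\frac{2-\beta}4(q-1)$. Taking
$\kappa$ close to $\frac{2-\beta}4$, we find $\eta>0$ such that
$\|\Xi_j\|_{L^k(\Omega)}\le C_kR^{1+\gamma}a^{-\kappa}\le C_kR^{2-\eta}$.

Fix $T>0$. Outside an event of probability at most $C_k(1+aT)R^{-k\eta}$, we
thus have
\[
e^{2at}\|u(t_j+t)\|_\infty^2\le\|u(t_j)\|_\infty^2+\frac{R^2}8
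\]
whenever $t_j\le T$, $t\le1/a$ and $t_j+t\le\tau$. If $\|u_0\|_\infty\le R/2$,
induction on $j$ shows that $\|u(t_j)\|_\infty^2\le R^2/4$ and that
$\|u\|_\infty^2\le3R^2/8$ on $[t_j,t_{j+1}]$. Hence $\tau>T$. As $k$ is
arbitrary, $\PP(\tau\le T)$ decays faster than any power of $R$, which proves
both assertions.
\end{proof}

\section{Explosion}

In this section $m=2$, $u=(X,Y)$ and $\gamma\in[0,1)$. Let
$\Psi:[1,\infty)\to[1,\infty)$ be nondecreasing and locally Lipschitz, with
\begin{equation}\label{psi}
r\Psi'(r)\le C\Psi(r)\ \text{ a.e.},\qquad\int_1^\infty\frac{dr}{r\Psi(r)}<\infty .
\end{equation}
Put $g(r)=(r^{2-2\gamma}\Psi(r))^{2/\beta}$. Then $g$ is increasing,
$rg'(r)\le Cg(r)$, and
\begin{equation}\label{gpsi}
g(r)\ge r^{2-2\gamma}\Psi(r).
\end{equation}
Let $b:[0,\infty)\to[0,\infty)$ be locally Lipschitz, with $b(r)=g(r)/r$ for
$r\ge1$. For $z=(X,Y)$ we take
\begin{equation}\label{example}
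f(z)=b(|z|)\,(Y^2,-XY)-D(|z|)z,\qquad
\sigma(z)=\operatorname{diag}\big(\iota,(1+|z|^2)^{\gamma/2}\big),
\end{equation}
in one of the following two cases.

\smallskip
\noindent\textbf{Case 1}: $\iota=1$ and $D=0$.

\noindent\textbf{Case 2}: $\iota=0$ and $D(r)=r^{q-1}$, where $q>1$ and
$D(r)/\Psi(r)\to0$ as $r\to\infty$.
\smallskip

Note that $\langle z,f(z)\rangle=-D(|z|)|z|^2$. For $|z|=r\ge1$ we have, with an
absolute constant $C$,
\begin{equation}\label{lip}
|\nabla f(z)|\le C\big(g(r)+rg'(r)+D(r)+rD'(r)\big)\quad\text{a.e.}
\end{equation}

\begin{Proposition}\label{blow}
There is $B\ge16$, depending only on $d$, $\Lambda$ and $\gamma$, with the
following property. Put $K_n=(2B)^n$, and suppose that for all $n\ge1$,
\begin{equation}\label{flat}
\Psi(K_n)\le B^{1/d}\Psi(K_n/B),\qquad
r\Psi'(r)\le2\Psi(K_n)\ \text{ for a.e. }r\in[1,K_n].
\end{equation}
Then for every $\eta\in(0,1)$ there is $n_0$ such that the system
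\eqref{example} satisfies $\PP(\zeta\le\eta)\ge1-\eta$ whenever
$\|u_0-(K_{n_0},0)\|_\infty\le1$.
\end{Proposition}

We prove this through four lemmas, in which $B\ge16$ is arbitrary and
\eqref{flat} is assumed. The constants $c_1\le1$, $c_2$ and $C_1\ge1$ will depend
only on $d,\Lambda,\gamma$. Other constants may also depend on $B,\Psi,b,q$, but
not on $n$, $n_0$ or $u_0$. We always assume that $n\ge n_0$, and that $n_0$ is
sufficiently large in terms of these data.

Let $\tau_n$ be the first time at which $\|u(t)\|_\infty\ge K_n$. Write
\[
K=K_n,\qquad T_n=\min\{\tau_{n+1},1\},\qquad\epsilon=\frac{1-\gamma}4 .
\]
Let $\mathcal L_n$ be the set of numbers $\ell=2^{-i}$, $i\in\mathbb N$, with
$g(K/B)\le\ell^{-2}\le4g(2K_{n+1})$, and let $\ell_n$ be the largest of them.
Since $rg'\le Cg$, the cardinality of $\mathcal L_n$ is bounded in $n$. For
$\ell\in\mathcal L_n$, the number $\ell^{-2}$ is comparable to $g(K)$, which is
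at most a power of $K$. Put
\[
N=\lceil K^\epsilon\rceil,\qquad h=N\ell_n^2,\qquad t_j=jh,\qquad
t_*=K^{2\epsilon}\ell_n^2 .
\]
By \eqref{gpsi},
\begin{equation}\label{scales}
\ell_n^2\le h\le t_*\le\frac{CK^{-6\epsilon}}{\Psi(K)} .
\end{equation}

A \emph{block} is the product of an interval $[t_j,t_{j+1}]\subset[0,1]$ and a
dyadic cube of side $\ell_n$. For $\ell\in\mathcal L_n$, each block splits into
\emph{$\ell$-cells}, which are products of an interval of length $\ell^2$ and a
dyadic cube of side $\ell$. Fix a smooth function $\varphi\not\equiv0$ with
$0\le\varphi\le1$ and compact support in $(0,1)^{1+d}$. For an $\ell$-cell $I$
with lowest corner $(t',x')$, put
$\varphi_I(t,x)=\varphi((t-t')/\ell^2,(x-x')/\ell)$. By (H1),
\begin{equation}\label{cell}
c\,\ell^{2+2d-\beta}\le\int\|\varphi_I(t)\|_\Lambda^2\,dt\le C\ell^{2+2d-\beta},
\end{equation}
with constants that depend only on $d$ and $\Lambda$.

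Let $G_n(t,x)=\one_{\{t\le\tau_{n+1}\}}(1+|u(t,x)|^2)^{\gamma/2}$, and define
\begin{gather*}
\chi_I=\iint\varphi_IG_n\,W^2(dt,dx),\qquad
[\chi_I]=\int\|\varphi_I(t)G_n(t)\|_\Lambda^2\,dt,\\
Z(t,x)=\iota\int_0^t\!\int p_{t-s}(x-y)W^1(ds,dy),\qquad
Z_n(t,x)=\int_0^t\!\int p_{t-s}(x-y)G_n(s,y)W^2(ds,dy).
\end{gather*}

\begin{Lemma}\label{good}
There is an event $E_n$ with $\PP(E_n^c)\le C/K$ on which the following hold.
\begin{enumerate}
\item[(i)] $|Z|\le K^{\gamma+\epsilon}$ and $|Z_n|\le K^{\gamma+\epsilon}$ on
$[0,1]\times\T^d$.
\item[(ii)] If $n>n_0$ and $t_j\le t\le\min\{\tau_n,1\}$, then for all $x$,
\[
|u(t,x)|^2\le P_{t-t_j}\big(|u(t_j)|^2\big)(x)+C_1K^2\Psi(K)(t-t_j)+\frac{K^2}8 .
\]
\item[(iii)] For every block $Q$ and every $\ell\in\mathcal L_n$, the arithmetic
mean of $\chi_I^2-[\chi_I]$ over the $\ell$-cells $I\subset Q$ is at least
$-N^{-1/4}K^{2\gamma}\ell^{2+2d-\beta}$.
\end{enumerate}
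\end{Lemma}

\begin{proof}
Since $G_n\le CK^\gamma$, Lemma \ref{maximal} shows that (i) fails with
probability at most $C_kK^{-k\epsilon}$.

For (ii), the second condition in \eqref{flat} and $2/\beta>1$ give
$rg'(r)\le\frac8\beta g(K)$ for a.e. $r\in[1,K]$. By \eqref{lip} and
\eqref{gpsi}, $L(K)$ is therefore at most $g(K)$ times a constant that depends
only on $\beta$. Moreover, $H(K)=0$, $S(K)^2\le3K^{2\gamma}$ and
$K^{2\gamma}g(K)^{\beta/2}=K^2\Psi(K)$. Apply Theorem \ref{energy} from time
$t_j$, with $R=K$ and $T=1$, as in Remark \ref{stopped}. We obtain the
inequality in (ii) with $CK^{2\gamma}+\Xi$ in place of $K^2/8$, where
$\|\Xi\|_{L^k(\Omega)}\le C_kK^{1+\gamma}$. So (ii) fails for a given $j$ with
probability at most $C_kK^{-k(1-\gamma)}$.

For (iii), group the $\ell$-cells of $Q$ into columns with a common spatial
cube. All columns have the same number of cells, which is at least $N$. Along a
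column, the variables $\chi_I^2-[\chi_I]$ are martingale differences. By
\eqref{cell} and the Burkholder--Davis--Gundy inequality, their $L^k$ norms are
at most $C_kK^{2\gamma}\ell^{2+2d-\beta}$. For $k\ge2$, Burkholder's and
Minkowski's inequalities bound the $L^k$ norm of the mean over a column, and
hence over $Q$, by $C_kN^{-1/2}K^{2\gamma}\ell^{2+2d-\beta}$. So (iii) fails for
given $Q$ and $\ell$ with probability at most $C_kK^{-k\epsilon/4}$.

The number of choices of $j$, $Q$ and $\ell$ is at most a fixed power of $K$. It
remains to take $k$ large.
\end{proof}

The rest of the argument is pathwise. In the next three lemmas we work on
$E_{n_0}\cap E_n$ and in the time interval $[0,T_n]$. Put $\tX=X-Z$ and
$V=b(|u|)X+D(|u|)$. In both cases $D(|u|)Z=0$, so that in the mild sense
\begin{align}
\partial_t\tX&=\tfrac12\Delta\tX+b(|u|)Y^2-D(|u|)\tX,\label{Xeq}\\
\partial_tY&=\tfrac12\Delta Y-VY+G_n\dot W^2.\label{Yeq}
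\end{align}

\begin{Lemma}\label{slow}
We have $X\ge0$, $0\le\tX\le2K_{n+1}$ and
$\big||u|-\tX\big|\le3K^{\gamma+\epsilon}$. If $0\le t-t'\le2t_*$, then
\begin{equation}\label{duhamel}
\|\tX(t)-P_{t-t'}\tX(t')\|_\infty\le CK^{1-\epsilon}.
\end{equation}
The oscillation of $\tX$ on any block contained in $[t_*,T_n]\times\T^d$ is at
most $CK^{1-\epsilon}$.
\end{Lemma}

\begin{proof}
The maximum principle for \eqref{Xeq} gives $\tX\ge0$. In Case 2, $X=\tX$. In
Case 1, $\tX\ge K_{n_0}-1$, while $|Z|\le K_{n_0}^{\gamma+\epsilon}$ on
$E_{n_0}$. So $X\ge0$ in both cases, and $V\ge0$.

The function $w=Y-Z_n$ solves $\partial_tw=\frac12\Delta w-V(w+Z_n)$ with
$|w(0)|\le1$. By the Feynman--Kac formula,
$|w|\le\max\{1,\sup|Z_n|\}\le K^{\gamma+\epsilon}$. Hence
$|Y|\le2K^{\gamma+\epsilon}$. The first assertions follow, because
$\big||u|-\tX\big|\le|Y|+|Z|$ and $|u|\le K_{n+1}$.

Next, $b(|u|)Y^2\le g(K_{n+1})|Y|$. By \eqref{gpsi},
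$D(|u|)\tX\le CK\Psi(K)\le Cg(K)K^{2\gamma-1}$. Both source terms in
\eqref{Xeq} are thus at most $C\ell_n^{-2}K^{\gamma+\epsilon}$. Over a time
$2t_*$ they contribute at most $CK^{\gamma+3\epsilon}=CK^{1-\epsilon}$, which
proves \eqref{duhamel}.

For a block that starts at $t_j\ge t_*$, use \eqref{duhamel} with
$t'=t_j-t_*$. By \eqref{hk}, the oscillation of $P_{t-t'}\tX(t')(x)$ on the
block is at most $CK(\ell_nt_*^{-1/2}+h\,t_*^{-1})\le CK^{1-\epsilon}$.
\end{proof}

The next lemma identifies the drift that the noise creates.

\begin{Lemma}\label{source}
Let $Q\subset[t_*,T_n]\times\T^d$ be a block, of volume $|Q|$, and let
$r=\max_Q\tX$. If $r\ge2K/B$, then
\[
\iint_Qb(|u|)Y^2\,dt\,dx\ge c_1\,r\Psi(r)\,|Q| .
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{slow}, $|u|/r=1+O(K^{-\epsilon})$ on $Q$. Hence on $Q$ the ratios
$g(|u|)/g(r)$ and $b(|u|)/b(r)$ lie in $[\frac12,2]$, and $G_n\ge r^\gamma/2$.
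Choose $\ell\in\mathcal L_n$ with $g(r)\le\ell^{-2}\le4g(r)$. Then
$0\le V\le g(|u|)+D(|u|)\le3\ell^{-2}$ on $Q$. In the rest of this proof, the
constants depend only on $d$ and $\Lambda$.

Let $I\subset Q$ be an $\ell$-cell. Testing \eqref{Yeq} with $\varphi_I$ gives
\[
\chi_I=\iint_IY\big(-\partial_t\varphi_I-\tfrac12\Delta\varphi_I+V\varphi_I\big)\,dt\,dx .
\]
The bracket is at most $C\ell^{-2}$ in absolute value, and $|I|=\ell^{d+2}$. By
the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\chi_I^2\le C\ell^{d-2}\iint_IY^2\,dt\,dx .
\end{equation}
On the other hand, \eqref{cell} and $\Lambda\ge0$ give
$[\chi_I]\ge cr^{2\gamma}\ell^{2+2d-\beta}$. For large $n$, the error in Lemma
\ref{good}(iii) is less than half of this bound. So the mean of $\chi_I^2$ over
the $|Q|\ell^{-d-2}$ cells of $Q$ is at least
$\frac c2r^{2\gamma}\ell^{2+2d-\beta}$. Summing \eqref{cs} over these cells, we
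get
\[
\iint_QY^2\,dt\,dx\ge cr^{2\gamma}\ell^{2-\beta}|Q|
\ge cr^{2\gamma}g(r)^{\beta/2-1}|Q| .
\]
It remains to note that $b(r)r^{2\gamma}g(r)^{\beta/2-1}=r\Psi(r)$.
\end{proof}

Put $\alpha=\frac12c_1\Psi(K/B)$ and $\theta=2d/\alpha$. Let $\phi$ be the
probability density on $\T^d$ that is proportional to
\[
\sum_{l\in\mathbb Z^d}\exp\Big(-\sqrt{1+|x+l|^2/\theta}\,\Big).
\]
Differentiating termwise, and using $\sqrt{1+y}\le1+y/2$ for the last
inequality, we find
\begin{equation}\label{weight}
|\nabla\phi|\le\theta^{-1/2}\phi,\qquad
\tfrac12\Delta\phi\ge-\frac{d}{2\theta}\phi=-\frac\alpha4\phi,\qquad
\phi\ge c_d\Big(\frac s\theta\Big)^{d/2}p_s\quad(0<s\le\theta).
\end{equation}
For $x_0\in\T^d$, let $\oX(t)=\int_{\T^d}\tX(t,x)\phi(x-x_0)\,dx$.

\begin{Lemma}\label{growth}
If $t_*\le t_j\le T_n$ and $\oX(t_j)\ge6K/B$ for some $x_0$, then
$T_n\le t_j+C/\Psi(K/B)$.
\end{Lemma}

\begin{proof}
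By \eqref{scales} and \eqref{weight}, $\phi(\cdot-x_0)$ varies by a factor of at
most $2$ on each cube of side $\ell_n$. Hence Lemma \ref{source} gives, for
every block $Q\subset[t_*,T_n]\times\T^d$,
\[
\iint_Q\phi(x-x_0)\,b(|u|)Y^2\,dt\,dx
\ge\alpha\iint_Q\phi(x-x_0)\Big(\tX-\frac{2K}B\Big)\,dt\,dx .
\]
(If $\max_Q\tX<2K/B$, the right-hand side is negative.) Also,
$D(|u|)\le\alpha/4$ for large $n$. Test \eqref{Xeq} with $\phi(\cdot-x_0)$, and
use \eqref{weight} and $\tX\ge0$. For $i\ge j$ with $t_{i+1}\le T_n$, we get
\[
\oX(t_{i+1})-\oX(t_i)\ge\frac\alpha2\int_{t_i}^{t_{i+1}}
\Big(\oX(t)-\frac{4K}B\Big)\,dt .
\]
By Lemma \ref{slow}, $\oX(t)\ge\oX(t_i)-K/B$ on $[t_i,t_{i+1}]$. So if
$\oX(t_i)\ge6K/B$, then $\oX(t_{i+1})\ge\oX(t_i)+\alpha Kh/(2B)$. By induction,
$\oX(t_i)\ge\alpha K(t_i-t_j)/(2B)$ for all $t_i\in[t_j,T_n]$. Since
$\oX\le2K_{n+1}=4BK$, we conclude that $T_n\le t_j+8B^2/\alpha+h$. Now use
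\eqref{scales}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blow}]
We work on $\bigcap_{n\ge n_0}E_n$. By Lemma \ref{good}, this event has
probability at least $1-\eta$ when $n_0$ is large.

First let $n=n_0$, and let $t_j$ be the first grid point with $t_j\ge t_*$. Then
$t_j\le2t_*$. If $t_j\le T_n$, then \eqref{duhamel} with $t'=0$ gives
$\tX(t_j)\ge K-1-CK^{1-\epsilon}\ge6K/B$, and Lemma \ref{growth} applies. In
either case, by \eqref{scales},
\begin{equation}\label{first}
T_{n_0}\le\frac C{\Psi(K_{n_0}/B)} .
\end{equation}

Now let $n>n_0$, and suppose that $\tau_n<1$. Choose $x_0$ with
$|u(\tau_n,x_0)|=K$, and put $\delta=1/(16C_1\Psi(K))$. Then $2\delta\le\theta$,
and $t_*\le\delta$ by \eqref{scales}. Since $\|u_0\|_\infty\le K/2$, Lemma
\ref{good}(ii) with $j=0$ gives $\tau_n\ge10\delta$. So there is a grid point
$t_j\ge t_*$ such that $s=\tau_n-t_j$ lies in $[\delta,2\delta]$. Using Lemma
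\ref{good}(ii) again, we find
\[
P_s\big(|u(t_j)|^2\big)(x_0)\ge\frac34K^2 .
\]
As $|u(t_j)|\le K$, it follows that $P_s|u(t_j)|(x_0)\ge3K/4$. By Lemma
\ref{slow}, $P_s\tX(t_j)(x_0)\ge K/2$. The last inequality in \eqref{weight} and
the first condition in \eqref{flat} now give
\[
\oX(t_j)\ge c_d\Big(\frac\delta\theta\Big)^{d/2}\frac K2
=c_2K\Big(\frac{\Psi(K/B)}{\Psi(K)}\Big)^{d/2}\ge c_2KB^{-1/2}.
\]
Here $c_2$ depends only on $d$, $c_1$ and $C_1$, and not on $B$ or $\Psi$. We fix
$B=\max\{16,(6/c_2)^2\}$. Then $\oX(t_j)\ge6K/B$, and Lemma \ref{growth} yields
\begin{equation}\label{next}
T_n\le\tau_n+\frac C{\Psi(K_n/B)} .
\end{equation}

By \eqref{psi} and the monotonicity of $\Psi$, we have
$\sum_{n\ge n_0}C/\Psi(K_n/B)<\eta$ when $n_0$ is large. Induction with
\eqref{first} and \eqref{next} shows that $\tau_{n+1}=T_n<\eta$ for all
$n\ge n_0$. Hence $\zeta\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
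(a) We replace the given $\Psi$ by the function $\widetilde\Psi$ defined by
\[
\frac1{\widetilde\Psi(r)}=\frac1d\int_0^r\Big(\frac\rho r\Big)^{1/d}
\frac{d\rho}{\rho\,\Psi(\max\{\rho,1\})},\qquad r\ge1 .
\]
This is an average of values of $1/\Psi$ on $[1,r]$, so
$1\le\widetilde\Psi\le\Psi$. The function $\widetilde\Psi$ is locally Lipschitz,
and $r(1/\widetilde\Psi)'=\frac1d(1/\Psi-1/\widetilde\Psi)$ a.e. Hence
$0\le r\widetilde\Psi'\le\widetilde\Psi/d$. By Fubini's theorem,
\[
\int_1^\infty\frac{dr}{r\widetilde\Psi(r)}
=\frac d{\Psi(1)}+\int_1^\infty\frac{dr}{r\Psi(r)}<\infty .
\]
So $\widetilde\Psi$ satisfies \eqref{psi} and \eqref{flat}. Take the system
\eqref{example} built from $\widetilde\Psi$, in Case 1. It is explosive by
Proposition \ref{blow}, and the bound on $\operatorname{Lip}_r(f)$ follows from
\eqref{lip}.

(b) Put $\vartheta=2\gamma-2+\beta(\nu-1)/2$, so that $q-1<\vartheta<\nu-1$. Let
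$B$ and $K_n$ be as in Proposition \ref{blow}. Define $\Psi(1)=1$ and, for
$n\ge1$, $\Psi=K_n^\vartheta$ on $[K_n/B,K_n]$. Interpolate linearly on the
remaining intervals $[K_{n-1},2K_{n-1}]$, where $2K_{n-1}=K_n/B$. Then
$\Psi(K_n/B)=\Psi(K_n)$, and $r\Psi'(r)\le2\Psi(K_n)$ for a.e. $r\le K_n$.
Moreover, $\Psi(r)$ is comparable to $r^\vartheta$. Thus \eqref{psi} and
\eqref{flat} hold, $r^{q-1}/\Psi(r)\to0$, and $g(r)$ is comparable to
$r^{\nu-1}$. The system \eqref{example} in Case 2 has the required properties,
by Proposition \ref{blow} and \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $d=\beta=1$. In (a), and in (c) with $\gamma\le3/4$, the function $\Phi$ is
bounded, so Theorem \ref{main1} applies. In (c) with $3/4<\gamma<1$, the system
is \eqref{example} in Case 1, with $\Psi(r)=r^{2\gamma-3/2}$ and $b=1$. The
conditions \eqref{psi} and \eqref{flat} hold, so it is explosive.

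The system \eqref{sextic} is \eqref{example} in Case 1, with $\gamma=0$,
$\Psi(r)=r^{1/2}$ and $b(r)=r^4$. Let $n_0$ be given by Proposition \ref{blow}
for $\eta=\min\{T,1\}/2$. By the Markov property, it suffices to show that, with
positive probability,
\begin{equation}\label{reach}
\zeta>T/2\quad\text{and}\quad\|u(T/2)-(K_{n_0},0)\|_\infty\le1 .
\end{equation}
Let $w$ interpolate linearly in time between $u_0$ and $(K_{n_0},0)$ on
$[0,T/2]$, and put
\[
z(t)=w(t)-P_tu_0-\int_0^tP_{t-s}f(w(s))\,ds .
\]
Then $z$ is continuous and $z(0)=0$. The Cameron--Martin space of the Gaussian
field $\int_0^t\int p_{t-s}(x-y)W(ds,dy)$ contains all smooth functions that
vanish at $t=0$. Hence, with positive probability, this field lies in any given
uniform neighborhood of $z$ on $[0,T/2]\times\T$. Since $f$ is locally
Lipschitz, Gronwall's inequality shows that \eqref{reach} holds on this event if
the neighborhood is small enough.
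\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} A. Agresti, F. Germ and M. Veraar. An optimal local theory for
reaction-diffusion equations driven by non-trace-class noise.
arXiv:2606.07417, 2026.

\bibitem{AV} A. Agresti and M. Veraar. Reaction-diffusion equations with
transport noise and critical superlinear diffusion: global well-posedness of
weakly dissipative systems. \emph{SIAM J. Math. Anal.} 56, 2024.
arXiv:2301.06897.

\bibitem{BHP} D. Bl\"omker, M. Hairer and G. A. Pavliotis. Multiscale analysis
for stochastic partial differential equations with quadratic nonlinearities.
\emph{Nonlinearity} 20:1721--1744, 2007.

\bibitem{Ce} S. Cerrai. Stochastic reaction-diffusion systems with
multiplicative noise and non-Lipschitz reaction term. \emph{Probab. Theory
Related Fields} 125:271--304, 2003.

\bibitem{CET} P. Constantin, W. E and E. S. Titi. Onsager's conjecture on the
energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.}
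165:207--209, 1994.

\bibitem{Da} R. C. Dalang. Extending the martingale measure stochastic integral
with applications to spatially homogeneous s.p.d.e.'s. \emph{Electron. J.
Probab.} 4, no.~6, 1999.

\bibitem{DKZ} R. C. Dalang, D. Khoshnevisan and T. Zhang. Global solutions to
stochastic reaction-diffusion equations with super-linear drift and
multiplicative noise. \emph{Ann. Probab.} 47:519--559, 2019.

\bibitem{DJR} G. Da Prato, A. Jentzen and M. R\"ockner. A mild It\^o formula for
SPDEs. \emph{Trans. Amer. Math. Soc.} 372:3755--3807, 2019.

\bibitem{DZ} G. Da Prato and J. Zabczyk. \emph{Stochastic Equations in Infinite
Dimensions}. Cambridge University Press, 1992.

\bibitem{BG} J. Fern\'andez Bonder and P. Groisman. Time-space white noise
eliminates global solutions in reaction-diffusion equations. \emph{Phys. D}
238:209--215, 2009.

\bibitem{FN} M. Foondun and E. Nualart. The Osgood condition for stochastic
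partial differential equations. \emph{Bernoulli} 27:295--311, 2021.

\bibitem{Fu} H. Fujita. On the blowing up of solutions of the Cauchy problem for
$u_t=\Delta u+u^{1+\alpha}$. \emph{J. Fac. Sci. Univ. Tokyo Sect. I}
13:109--124, 1966.

\bibitem{Ka} S. Kaplan. On the growth of solutions of quasi-linear parabolic
equations. \emph{Comm. Pure Appl. Math.} 16:305--330, 1963.

\bibitem{Kh} R. Khasminskii. \emph{Stochastic Stability of Differential
Equations}. Second edition, Springer, 2012.

\bibitem{LR} W. Liu and M. R\"ockner. \emph{Stochastic Partial Differential
Equations: An Introduction}. Springer, 2015.

\bibitem{MS} D. Milesis and M. Salins. Global in time solutions to stochastic
reaction-diffusion systems with superlinear reactions satisfying a triangular
control of mass. arXiv:2604.06645, 2026.

\bibitem{Mu1} C. Mueller. Long time existence for the heat equation with a noise
term. \emph{Probab. Theory Related Fields} 90:505--517, 1991.

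\bibitem{Mu2} C. Mueller. The critical parameter for the heat equation with a
noise term to blow up in finite time. \emph{Ann. Probab.} 28:1735--1746, 2000.

\bibitem{S1} M. Salins. Global solutions for the stochastic reaction-diffusion
equation with super-linear multiplicative noise and strong dissipativity.
\emph{Electron. J. Probab.} 27, 2022. arXiv:2107.04459.

\bibitem{S2} M. Salins. Global solutions to the stochastic reaction-diffusion
equation with superlinear accretive reaction term and superlinear multiplicative
noise term on a bounded spatial domain. \emph{Trans. Amer. Math. Soc.}
375:8083--8099, 2022.

\bibitem{SZ} M. Salins and Y. Zhang. Positive probability of explosion for
stochastic heat equation with superlinear accretive reaction term and
polynomially growing multiplicative noise. arXiv:2605.11319, 2026.

\bibitem{Sch} M. Scheutzow. Stabilization and destabilization by noise in the
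plane. \emph{Stochastic Anal. Appl.} 11:97--113, 1993.

\bibitem{Wa} J. B. Walsh. An introduction to stochastic partial differential
equations. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour
XIV--1984}, Lecture Notes in Math. 1180, pages 265--439. Springer, 1986.

\end{thebibliography}
\end{document}
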